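# A short proof of the LR characterization of chirotopes of pairwise disjoint convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habert and Pocchiola proved that a finite family of pairwise disjoint oriented convex bodies of a projective plane is determined, up to isomorphism, by its chirotope, and that a map on triples is such a chirotope as soon as its restrictions to at most five indices are. We give a short proof of both statements, degenerate families included. It uses no mutations and no classification of small arrangements. The main tool is a bound on how far a directed path can wind inside the crosscap side of a double pseudoline.

**Keywords.** Convex bodies, projective planes, double pseudolines, chirotopes.

## 1. Introduction

We first fix our conventions on projective planes. We then state the results and compare their proofs with the earlier ones.

### 1.1. Projective planes and their double covers

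A *projective plane* is a point-line geometry whose point space is homeomorphic to $\mathbb{RP}^2$, whose lines are pseudolines (nonseparating simple closed curves), and whose join and meet are continuous. We use the following standard facts [7, Chap. 3].

1. The point space is doubly covered by a sphere $S$, which we orient, with antipodal map $p\mapsto -p$. Lines lift to *great circles*, and any two of these cross in a pair of antipodal points.
2. An *oriented line* is a great circle with a chosen *positive side*, travelled with that side on its left. For $q\ne\pm p$, let $p\vee q$ be the oriented line on which $q$ follows $p$ within half a turn, and let $[p,q]$ be its arc from $p$ to $q$. Both vary continuously. The half circles from $p$ to $-p$ provide polar coordinates on $S$.
3. The dual geometry is again a projective plane, covered by the sphere $S^*$ of oriented lines. The oriented lines through $p$ form a great circle $p^*$. Its positive side consists of the lines having $p$ on their positive side.

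By continuity, $p^*$ and $q^*$ cross at $p\vee q$ in the same sense for all $p,q$. We orient $S^*$ so that $p^*$ leaves the positive side of $q^*$ there. Reversing the orientation of $S$ reverses that of $S^*$.

Apart from these facts and elementary surface topology, we rely on one result, which [4] also uses.

**Enlargement theorem** (Goodman, Pollack, Wenger and Zamfirescu [3]). *Any finite family of pseudolines of $\mathbb{RP}^2$ that meet pairwise in exactly one point is a family of lines of some projective plane.*

### 1.2. Definitions and main results

The notions below are those of [4], lifted to the sphere. Let $I$ be a finite set and let $\pm I$ be its set of signed indices. We assume $|I|\ge2$, the other cases being trivial.

An *arrangement* (of oriented double pseudolines) indexed by $I$ is a family of closed disks $D_s$, $s\in\pm I$, in an oriented sphere with an antipodal map, such that

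- $D_{-s}=-D_s$ is disjoint from $D_s$;
- for $t\neq\pm s$, the boundaries $\gamma_s$ and $\gamma_t$ meet in exactly two points, where they cross.

We orient $\gamma_s$ with $D_s$ on its left. The *vertex* where $\gamma_s$ leaves $D_t$ is named $v_{st}$; the other point of $\gamma_s\cap\gamma_t$ is then $v_{ts}$. The four points of $\gamma_s$ on $\gamma_{\pm t}$ are its *$t$-points*, and the four open arcs between them are its *$t$-edges*.

Let $M_s$ be the closed annulus between $\gamma_s$ and $\gamma_{-s}$. The curves $\gamma_{\pm t}$ cross it in four disjoint arcs, so $M_s\cap M_t$ consists of two closed quadrilaterals. We write $Q_{st}$ for the one with corner $v_{st}$. The $t$-edges of $\gamma_s$ lie successively in $D_t$, $Q_{st}$, $D_{-t}$, $Q_{ts}$.

The *cycle* of $s$ is the cyclic order, ties included, of the $v_{st}$ and $v_{ts}$ along $\gamma_s$. Arrangements with the same cycles are *isomorphic*. This agrees with the topological notion. Indeed, the cycles tell which names denote the same vertex, and the names tell in which sense any two curves cross there. Since the curves through a vertex cross pairwise, this fixes the cyclic order of their branches. These cyclic orders determine a connected spherical graph up to homeomorphism.

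A *convex body* is a closed set of points with nonempty interior that meets every line in a segment, possibly empty but never the whole line. A *cap* is a compact set $A\subset S$ with nonempty interior and no antipodal pair, which contains $[p,q]$ whenever it contains $p$ and $q$. Its *polar* $A^\circ\subset S^*$ is the set of oriented lines having $A$ in their closed positive side.

A *configuration* is a family, indexed by $I$, of pairwise disjoint oriented convex bodies. By (i) below, body $i$ lifts to two caps. We call $A_i$ the one on which its orientation agrees with that of $S$, and set $A_{-i}=-A_i$.

**Theorem 1.**

1. (i) *A convex body lifts to two disjoint antipodal caps, and every cap projects onto a convex body. Caps are closed disks.*
2. (ii) *The polar of a cap $A$ is a cap, and $A^{\circ\circ}=A$. An oriented line of $A^\circ$ is on the boundary of $A^\circ$ exactly when it touches $A$.*
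3. (iii) *For any configuration, the disks $D_s=A_s^\circ$ form an arrangement, its dual, and $Q_{st}=\{p\vee q: p\in A_s,\ q\in A_t\}$.*

The proof is in the Appendix.

The *signature* of an oriented line $u$ records which caps $A_s$ lie in its closed positive side, which of those touch $u$, and the cyclic order of the nonempty arcs $A_s\cap u$ along $u$. This is the coding of cocycles used in [4]. Two configurations are *isomorphic* if they have the same set of signatures of oriented bitangents (lines tangent to at least two bodies). The *chirotope* of a configuration, or of an arrangement, sends each $3$-subset of $I$ to the isomorphism class of the corresponding subfamily.

**Theorem 2.** *An arrangement is determined up to isomorphism by its chirotope. A map on the $3$-subsets of $I$ is the chirotope of an arrangement if and only if its restriction to every $3$-, $4$- and $5$-subset of $I$ is one.*

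**Theorem 3.** *Duality induces a bijection from isomorphism classes of configurations onto isomorphism classes of arrangements.*

Duality commutes with passing to subfamilies. Theorems 2 and 3 therefore give the main theorem of [4] at once.

**Theorem 4.** *A configuration is determined up to isomorphism by its chirotope. A map on the $3$-subsets of $I$ is the chirotope of a configuration if and only if its restriction to every $3$-, $4$- and $5$-subset of $I$ is one.* ∎

All four statements are due to Habert and Pocchiola [4]. Their proof rests on a pumping lemma, from which they derive the connectedness of mutation graphs. They obtain surjectivity in Theorem 3 by carrying a primal representation through mutations. They obtain injectivity in Theorem 2 from a list of the thirteen simple arrangements of three curves. The present proof differs in three places.

*Representation.* We replace each double pseudoline by a polygon of tangent pseudolines. This is the linearization scheme of Ferté, Pilaud and Pocchiola [2]. There, the tangent pseudolines come from a strengthened pumping lemma, which is itself deduced from the representation theorem; a direct argument is asked for in [4]. We construct them directly (Lemmas 5–7), without the related sweeping theorem of Snoeyink and Hershberger [8].

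*Injectivity.* The reduction to three blocks on one curve, the "martagons", is taken from [4]. We replace the enumeration by the Jordan curve theorem.

*Range.* As in [4], the local data are glued into a surface. We identify this surface by its intersection form. Generating its homology by loops anchored on one curve is an idea of Colin de Verdière, Medina, Roldán-Pensado and Salazar [1], who used it to extend a theorem of Ortner [6].

### 1.3. Organization of the paper

Section 2 proves the surjectivity in Theorem 3. Section 3 proves the first half of Theorem 2 and the rest of Theorem 3. Section 4 proves the second half of Theorem 2.

## 2. Geometric representation theorem

In this section we show that every arrangement is isomorphic to the dual of a configuration. The ingredients are three properties of the arcs crossing an annulus $M_s$, a winding bound that follows from them, and the enlargement theorem.

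### 2.1. The strip of a double pseudoline

A *mixed family* is a finite, antipodally symmetric family of simple closed curves on the sphere, called *circles*, with two properties:

- each circle $c$ is either equal to $-c$ (a pseudoline) or disjoint from $-c$ (a double pseudoline);
- two circles that are neither equal nor antipodal meet in exactly two points, where they cross.

The pairs $\pm c$ are its *members*. In $\mathbb{RP}^2$, two members have four common points if both are double pseudolines, and at most two otherwise.

Fix a double pseudoline $\pm\gamma$ of the family. The closed annulus between $\gamma$ and $-\gamma$ is covered by the strip $\mathbb R\times[0,1]$, with the bottom line over $\gamma$. The antipodal map lifts to $T(x,y)=(x+1,1-y)$, and $T^2$ generates the deck group.

An *arc* is a simple path across the strip, directed from bottom to top. We write $\alpha<\beta$ if $\alpha$ and $\beta$ are disjoint and $\alpha$ is on the left. The map $T$ preserves left and right.

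Every other circle crosses the annulus in two disjoint paths. Their lifts form a locally finite $T$-invariant family of arcs. The arcs over one member are pairwise disjoint, and $T$ sends each to the next one (for a pseudoline) or to the next but one (for a double pseudoline). Each arc projects injectively to $\mathbb{RP}^2$.

**Lemma 5.** *This family has the following properties.*

- **(P1)** *Always $\alpha<T\alpha$. Two arcs have at most two common points, and they cross at those that are interior to the strip.*
- **(P2)** *If $\alpha$ and $\beta$ have two common points, then $\beta<T\alpha$.*
- **(P3)** *If $\alpha<\delta$, no arc $\beta$ with both ends between $\alpha$ and $\delta$ crosses each of them twice.*

*Proof.* (P1) is clear.

(P2) Otherwise $\beta$ meets $T\alpha$. It then carries three common points of the two members, so both are double pseudolines. Let $\alpha'$ be the arc of the first member between $\alpha$ and $T\alpha$, and $\beta'$ the arc of the second between $\beta$ and $T\beta$. The arc $\beta$ meets $\alpha$ and $T\alpha$, hence also $\alpha'$. The arc $T\alpha$ meets $\beta$ and $T\beta$, hence also $\beta'$. So $\beta\cup\beta'$, which projects injectively to $\mathbb{RP}^2$, carries five common points of the two members. This is one too many.

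(P3) Suppose $\beta$ exists, and let $a,b,d$ be the circles under $\alpha,\beta,\delta$. Let $\alpha^+$ be the open subarc of $\alpha$ on the right of $\beta$, and $\delta^-$ the open subarc of $\delta$ on the left of $\beta$. Name the two sides of $b$ after the left and right of $\beta$.

The crossings of $\beta$ with $\alpha$ exhaust $a\cap b$. So $a$ lies in the closed left side of $b$, except for the image of $\alpha^+$. Likewise $d$ lies in the closed right side, except for the image of $\delta^-$.

An arc over $a$ other than $\alpha$ misses $\beta$. If it is to the right of $\alpha$, it is therefore to the right of $\beta$. If it is to the left of $\alpha$, it is to the left of $\delta$. In both cases it misses $\delta^-$, as does $\alpha$. So the image of $\delta^-$ misses $a$, and symmetrically the image of $\alpha^+$ misses $d$. As $a\cap b$ and $d\cap b$ are disjoint, we get $a\cap d=\emptyset$, that is, $d=-a$.

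Now $\beta$ carries four common points of the members $\pm a$ and $\pm b$. Hence $b\ne-b$, and every common point of their arcs lies on a translate of $\beta$. The circle $-b$ lies on one side of $b$; by symmetry, say the right side. It meets $a$, necessarily in the image of $\alpha^+$. So $\alpha$ meets $T^k\beta$ for some $k\geq1$, whereas $\alpha<T\beta$ by (P2). ∎

### 2.2. The winding lemma

Call *admissible* any locally finite $T$-invariant family of arcs satisfying (P1)–(P3). A *route* is a path from the bottom to the top that follows arcs in their direction, and may change arcs at common points.

**Lemma 6** (Winding Lemma). *In an admissible family, a route starting at $x$ ends strictly to the left of $Tx$.*

*Proof.* Take a counterexample with the fewest pieces, on arcs $\alpha_0,\dots,\alpha_m$. By (P1), $m\ge1$. Let $p_r$ be the point where it passes from $\alpha_{r-1}$ to $\alpha_r$, and let $p_{m+1}$ be its end. Let $\eta_r$ be the part of $\alpha_r$ from the bottom to $p_{r+1}$. Since no shortcut exists,

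- (a) $\eta_r$ starts strictly to the right of $x$, for $r\geq1$;
- (b) $\eta_r$ misses $\alpha_0$, for $r\ge2$;
- (c) $\eta_r$ misses the part of $\alpha_1$ after $p_1$, for $r\ge3$.

Write $\alpha,\beta,\delta$ for $\alpha_0,\alpha_1,\alpha_2$.

The point $p_2$ is strictly to the right of $\alpha$. This follows from (a) and (b) if $m\ge2$, and from (P1) if $m=1$. So $\beta$ starts on the right of $\alpha$, meets it, and is back on the right at $p_2$. Hence $\beta$ crosses $\alpha$ exactly twice, both times before $p_2$, and ends on its right. We may take $p_1$ to be the second crossing along $\beta$. By (P2), $\beta$ ends strictly to the left of $Tx$, so $m\ge2$.

Let $P$ be the arc formed by $\alpha$ up to $p_1$ and by $\beta$ from there on. The point $p_3$ is strictly to the right of $P$. This follows from (a)–(c) if $m\ge3$; if $m=2$, it holds because $p_3$ is not to the left of $Tx$. So $\eta_2$ starts and ends on the right of $P$, misses $\alpha$, and meets $P$ at $p_2$. Hence $\delta$ crosses $\beta$ exactly twice, both times on $\eta_2\cap P$ and the first time from the right. Thus $\delta$ starts and ends on the right of $\beta$.

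Let $P'$ be the arc formed by $\delta$ up to its first crossing with $\beta$ and by $\beta$ from there on. It misses $\alpha$, so $\alpha<P'$. After its second crossing with $\beta$, the arc $\delta$ misses $P'$ and ends on its right. So this last part of $\delta$ misses $\alpha$, as $\eta_2$ does. Therefore $\alpha<\delta$, and $\beta$ contradicts (P3). ∎

**Lemma 7.** *Let $x$ be the bottom end of an arc of an admissible family. There is an arc $\pi$, from a point just to the right of $x$ to a point just to the left of $Tx$, that avoids the intersection points of the family and has the following properties.*

1. *Adding $\pi$ and its translates gives an admissible family.*
2. *Let $e$ be the short bottom segment around $x$ that joins $T^{-1}\pi$ to $\pi$. Then $\Lambda=\bigcup_kT^k(e\cup\pi)$ is a simple curve that meets each arc of the original family exactly once, passing from its left to its right.*

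*Proof.* Let $Y$ be the union of

- all routes starting at or to the left of $x$;
- the bottom ray to the left of $x$;
- the top ray to the left of a point just short of $Tx$.

By Lemma 6, $Y$ meets the boundary of the strip only in the two rays. It is a connected subgraph of the graph formed by the arcs and the boundary lines. It contains an arc $\alpha$ starting at $x$, and its part to the right of $\alpha$ is bounded.

The frontier of a thin regular neighbourhood of $Y$ therefore has a component $\pi$ joining a point just right of $x$ to a point just left of $Tx$. The neighbourhood lies on the left of $\pi$. Every edge of an arc that leaves a vertex of $Y$ belongs to $Y$, so arcs cross $\pi$ only when entering the neighbourhood. Thus each arc crosses $\pi$ at most once, and only from right to left.

In particular $\alpha<\pi<T\alpha$, so the translates of $\pi$ are pairwise disjoint. No new arc meets another arc twice, which gives (1). Finally, $\Lambda$ passes every old arc only from left to right, along the translates of $e$ as well as along those of $\pi$. It comes from the far left and goes to the far right, which gives (2). ∎

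### 2.3. Linearization

**Proposition 8.** *Every arrangement is isomorphic to the dual of a configuration.*

*Proof.* Let $I=\{1,\dots,n\}$. We treat the indices in turn. Before step $i$ we have, for each $j<i$, a set $\mathcal L_j$ of pseudolines and a closed cell $D'_j$ of $\mathcal L_j$, such that

- $\mathcal L_1,\dots,\mathcal L_{i-1},\gamma_{\pm i},\dots,\gamma_{\pm n}$ form a mixed family;
- $D'_1,\dots,D'_{i-1},D_i,\dots,D_n$ and their antipodes form an arrangement isomorphic to the given one.

Work in the strip of $\gamma_i$. Let $x_1,\dots,x_N$ be the points, in cyclic order, where $\gamma_i$ meets the other circles; note that $N\ge4$. Apply Lemma 7 to a lift of each $x_r$ in succession, each time to the enlarged family of arcs, and with disjoint segments $e_r$.

The curve $\Lambda_r$ projects to a pseudoline $\ell_r$, which lies in $M_i$ and runs along $\gamma_i$ near $x_r$. On the sphere, by Lemma 7(2), $\ell_r$ crosses each earlier $\ell_q$ exactly twice, and likewise each circle of the family other than $\gamma_{\pm i}$. So $\mathcal L_i=\{\ell_1,\dots,\ell_N\}$ can replace $\gamma_{\pm i}$ in the mixed family. No three of the $\ell_r$ are concurrent.

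Let $D'_i$ be the closed cell of $\mathcal L_i$ containing $D_i$. It is a polygon disjoint from its antipode. A pseudoline contributes at most one side to a cell, and $\ell_r$ contributes a side containing the image of $e_r$. Hence $D'_i$ is $D_i$ with $N$ triangles attached. Each has its base on the gap between two consecutive segments $e_r,e_{r+1}$, and its other sides on $\ell_r$ and $\ell_{r+1}$.

In the strip, such a triangle lies below both $\Lambda_r$ and $\Lambda_{r+1}$. An arc over one of the old circles meets each of these two curves only once, going upward, so it cannot enter the triangle. Nor does it start on the base. So the triangles miss the other old circles, and with them the boundaries of the $\pm D'_j$, $j<i$. Replacing $D_i$ by $D'_i$ thus changes no cycle, and step $i$ is complete.

After step $n$, the enlargement theorem makes all the pseudolines lines of one projective plane. Each cell $D'_s$ is the closure of an intersection of open hemispheres and has no antipodal pair, so it is a cap. By Theorem 1, $A_s=(D'_s)^\circ$ is a cap for the dual plane, and $A_s^\circ=D'_s$. For $t\ne\pm s$, an interior point of $D'_s\cap D'_{-t}$ is an oriented line strictly separating $A_s$ from $A_t$. So the caps project to pairwise disjoint convex bodies. Orient their sphere so as to induce the given orientation on the sphere of the arrangement, and orient body $i$ by its lift $A_i$. This is the required configuration. ∎

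## 3. Cycles, cocycles and chirotopes

In this section we show that the triples determine the cycles of an arrangement. We then show that the bitangent signatures of a configuration and the cycles of its dual determine each other.

### 3.1. Chirotopes

**Proposition 9.** *Two arrangements $\Gamma,\Gamma'$ with the same chirotope are isomorphic.*

*Proof.* A cyclic order with ties is determined by its restrictions to three points. So we may assume that $I=\{1,a,b,c\}$, and that the cycles of $1$ disagree on an $a$-point, a $b$-point and a $c$-point $z$.

*Step 1: the cycle of $1$ consists of three blocks.* The chirotope tells how the $a$-points and $b$-points of $\gamma_1$ are interleaved, and where $z$ lies with respect to each of these two sets. This locates $z$ with respect to their union, unless $z$ lies in an $a$-edge $E$ and a $b$-edge $F$ with $E\cap F$ disconnected. We must be in that case. Then $E\cup F=\gamma_1$, so $E$ contains $z$ and all the $b$-points.

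Permuting the roles of $a,b,c$, we find that for each of these indices the eight points of the other two lie in a single edge. Thus the $a$-, $b$- and $c$-points span three disjoint closed arcs of $\gamma_1$, the *blocks*. They occur in opposite cyclic orders in $\Gamma$ and $\Gamma'$.

*Step 2: the cycles of $\pm a,\pm b,\pm c$ agree.* If the cycles of $a$ disagreed, Step 1 would put all the $b$-points of $\gamma_a$ in a single $1$-edge. We show that they are not in a single one.

In the strip of $\gamma_1$, number the arcs over $\gamma_{\pm a}$ so that $\alpha_k<\alpha_{k+1}$ and $T\alpha_k=\alpha_{k+2}$. The $b$-points of $\gamma_1$ lie in one $a$-edge. So we may assume that every arc over $\gamma_{\pm b}$ starts between $\alpha_{4k}$ and $\alpha_{4k+1}$ for some $k$. Applying $T$, we see that it ends between $\alpha_{4l+2}$ and $\alpha_{4l+3}$ for some $l$. It therefore crosses two consecutive arcs $\alpha_j,\alpha_{j+1}$. These are not translates of each other. Up to the antipodal map, they give two different $1$-edges of $\gamma_a$ containing $b$-points.

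*Step 3: the blocks can be joined in only one way.* Let $G$ be the union of $\gamma_{\pm a},\gamma_{\pm b},\gamma_{\pm c}$ and the three blocks. By Step 2, it is the same connected spherical graph in $\Gamma$ and in $\Gamma'$. The rest of $\gamma_1$ consists of three disjoint paths in faces of $G$. They are attached at six corners $a^\pm,b^\pm,c^\pm$, where $-$ marks the start of a block and $+$ its end. The paths join
$$a^+b^-,\quad b^+c^-,\quad c^+a^-\qquad\text{in one arrangement,}$$
$$a^+c^-,\quad c^+b^-,\quad b^+a^-\qquad\text{in the other.}$$
So all six corners belong to one face $\Phi$ of $G$, which is an open disk.

Join $a^-$ to $a^+$ by a simple path in $\Phi$. Together with the block of $a$, it forms a Jordan curve that misses the connected set $\gamma_{\pm b}\cup\gamma_{\pm c}$. So the other four corners lie on the same side of this path, and $a^-,a^+$ are adjacent in the cyclic order of the six corners around $\Phi$. The same holds for $b$ and for $c$.

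With corners in such an order, there is only one noncrossing matching that never pairs two corners of the same block: each corner is paired with its other neighbour. We have displayed two such matchings, a contradiction. ∎

### 3.2. Cocycles

*Proof of Theorem 3.* By Proposition 8, it remains to show that two configurations are isomorphic exactly when their duals are.

By Theorem 1, the oriented bitangents are the vertices of the dual. The position of a vertex $u$ with respect to the disks $D_s$ tells which caps lie on its positive side, and which of those touch it. For two caps $A_s,A_t$ met by $u$, with $t\neq\pm s$, we have $u\in Q_{st}$ exactly when $A_t$ follows $A_s$ within half a turn. As the arcs $A_s\cap u$ form an antipodally symmetric family, these relations determine their cyclic order. So the dual determines the signatures.

Conversely, suppose the set of signatures is given. By Proposition 9, it suffices to recover the cycle of $s$ in each subarrangement on three indices $s,t,r$. The signature of $v_{st}$ can be recognized: it is the only one in which $A_s$ and $A_t$ both touch from the positive side, with $A_t$ following $A_s$ within half a turn. It gives the position of $v_{st}$ with respect to $D_{\pm r}$, $Q_{sr}$ and $Q_{rs}$, and hence the $r$-point or $r$-edge of $\gamma_s$ that contains it.

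In this way we locate every $t$-point of $\gamma_s$ among the $r$-points, and every $r$-point among the $t$-points. Two $t$-points in the same $r$-edge are then ordered by the position of any $r$-point among the $t$-points, and vice versa. So the cycle is determined. ∎

## 4. LR characterization

In this section we finish the proof of Theorem 2. We glue the arrangements on at most five indices into a surface, and then check that this surface is a sphere.

The first assertion of Theorem 2 is Proposition 9, and the necessity in the second is obvious. So let $\chi$ satisfy the local condition, with $|I|>5$. For each $J\subset I$ with $2\le|J|\le5$, choose an arrangement $\Gamma_J$ whose chirotope is the restriction of $\chi$. By Proposition 9, the $\Gamma_J$ are compatible with restriction. Any statement about named vertices that involves at most five indices, counted without signs, can therefore be read in any $\Gamma_J$ containing them.

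### 4.1. Gluing

Call two names $v_{st}$ and $v_{qr}$ *equal* if they denote the same vertex in the arrangement on their indices.

This relation is transitive. Suppose $v_{st}=v_{qr}=v_{mn}$. Only the case of six different indices needs an argument. The point $v_{qr}=v_{mn}$ then has a name $w\in\{v_{qm},v_{mq}\}$. The indices $s,t,q,r,m$ give $v_{st}=w$, and the indices $s,t,q,m,n$ then give $v_{st}=v_{mn}$. Call the equivalence classes *vertices*.

The vertices having a name with index $s$ are cyclically ordered. Indeed, the order of three of them is read on at most four indices. Its independence of the chosen names, and the axioms of a cyclic order, involve at most five. Join these vertices in order by a closed curve $\gamma_s$, and let $G$ be the resulting graph. For $2\le|J|\le5$, the union $G_J$ of the $\gamma_s$, $s\in\pm J$, is a subdivision of the graph of $\Gamma_J$.

In the same way, the branches of $G$ at each vertex are cyclically ordered, since any four branches involve at most four indices. These orders thicken $G$ into an oriented surface with boundary $R$ (see [5]). The thickening of $G_J$ in $R$ is a neighbourhood of the curves of $\Gamma_J$, so it embeds in a sphere. Attach a disk to each boundary circle of $R$, and call the resulting closed oriented surface $\Sigma$.

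### 4.2. The surface is a sphere

Fix an index $1\in I$ and a base point on $\gamma_1$. The graphs $G_{\{1,j\}}$ are connected, contain the base point, and cover $G$.

Cut any closed walk of $G$ into pieces, each lying in one of these graphs. Join each cut point to the base point inside the graph of the preceding piece. This writes the walk as a sum of loops, each lying in some $G_{\{1,j,k\}}$. Such loops therefore generate $H_1(\Sigma)$.

Any two of these loops lie in a common $G_J$ with $|J|\le5$, whose thickening embeds in a sphere. So their intersection number is zero. The intersection form of a closed oriented surface is nondegenerate; hence $H_1(\Sigma)=0$, and $\Sigma$ is a sphere.

The antipodal maps of the $\Gamma_J$ act on names by $v_{st}\mapsto v_{-t,-s}$. Together they define an orientation-reversing involution of $R$ without fixed points, which exchanges $\gamma_s$ and $\gamma_{-s}$. It preserves no boundary circle, since it would reverse that circle and so have a fixed point. It thus extends to an antipodal map of $\Sigma$.

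Let $D_s$ be the closed disk on the left of $\gamma_s$. Each connected graph $G_J$ has the same cyclic orders of branches in $\Sigma$ as in $\Gamma_J$, so it is embedded in the same way. Taking $|J|=2$ shows that the $D_s$ form an arrangement. Taking $|J|=3$ shows that its chirotope is $\chi$. This proves Theorem 2. ∎

## 5. Conclusion

Theorem 4 reduces to the winding lemma, one Jordan curve argument and one homology computation. We have not reproved the homotopy theorem of [4], which is no longer needed. We also leave aside the conjecture of [4] that subarrangements of four curves suffice to recognize the underlying surface.

## Appendix. Basics of convexity in projective planes

We prove Theorem 1.

**Proof of (i).** Let $\widetilde U\subset S$ be the preimage of a convex body $U$. Fix $p\in\widetilde U$, and let $A$ consist of $p$ and of all $y\neq\pm p$ with $[p,y]\subset\widetilde U$. A line meets $U$ in a proper segment, so $A$ contains exactly one point of each antipodal pair of $\widetilde U$.

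The set $A$ is closed. Indeed, the arcs $[p,y]$ vary continuously, and if points of $A$ tended to $-p$, a subsequence of their arcs would tend to a half circle, so that $U$ would contain a line. Thus $\widetilde U$ is the disjoint union of the compact sets $A$ and $-A$. For $y,z\in A$, the segment of $U$ joining their images lifts to a path in $A$, which is $[y,z]$. So $A$ is a cap. Conversely, a cap meets each great circle in a possibly empty arc without antipodal pairs, so it projects onto a convex body.

Let $o$ be an interior point of a cap $A$, and let $y\in A$. Every point $z$ strictly between $o$ and $y$ is interior. Indeed, for $z'$ near $z$, the great circle through $y$ and $z'$ passes through a point $o'\in A$ near $o$, with $z'\in[y,o']$. In polar coordinates at $o$, the radial function of $A$ is therefore lower semicontinuous. It is upper semicontinuous because $A$ is closed. Hence $A$ is a closed disk. Moreover, a great circle through an interior point meets $A$ in a *chord*, that is, an arc with only its ends on $\partial A$.

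**Proof of (ii).** By compactness, a line with $A$ in its open positive side is interior to $A^\circ$. A line of $A^\circ$ through a point $p\in A$ is a limit of lines with $p$ on their negative side, so it is on the boundary.

Since $S$ is connected, there is a point $p\notin A\cup-A$. For any such $p$, the set $K=\{a\vee p:a\in A\}\subset p^*$ is compact and connected. It is disjoint from $-K$, since otherwise some $[a,a']\subset A$ would contain $p$ or $-p$. So $p^*\setminus(K\cup-K)$ consists of two antipodal open arcs of lines missing $A$, and on one of them $A$ is on the positive side. We record this:

($*$) *If $p\notin A\cup -A$, then $p^*$ meets the interior of $A^\circ$ in an open arc with one end in $K$ and the other in $-K$.*

The set $A^\circ$ is an intersection of closed hemispheres. It has no antipodal pair because $A$ has interior points, and it has interior points by ($*$). So it is a cap. Clearly $A\subset A^{\circ\circ}$. Points of $-A$ are not in $A^{\circ\circ}$, and by ($*$) neither are points outside $A\cup-A$. So $A^{\circ\circ}=A$.

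**Proof of (iii).** The disks $D_s$ and $D_{-s}$ are disjoint, and $M_s$ is the set of oriented lines meeting $A_s$. For $t\ne\pm s$, let $Q=\{p\vee q:p\in A_s,\ q\in A_t\}$. This set is compact and connected, and $M_s\cap M_t=Q\cup-Q$. A great circle meets each cap in a connected set, so $Q$ and $-Q$ are disjoint.

*At most two common points.* Suppose $u=p\vee q$ and $u'=p'\vee q'$ are distinct points of $Q\cap\gamma_s\cap\gamma_t$, with $p,p'\in A_s$ and $q,q'\in A_t$. The intersection of their closed positive sides is a lune containing $A_s$ and $A_t$. The points $p,q,p',q'$ occur in this order on its boundary. So $[p,p']\subset A_s$ meets $[q,q']\subset A_t$, which is absurd. The same argument applies to $-Q$.

*Two crossings.* Take $q\in A_t$. By ($*$), $q^*$ cuts $D_s$ in a chord with one end in $Q$ and the other in $-Q$. These ends divide $\gamma_s$ into two arcs, one on each side of $q^*$. Each arc is connected, so it contains a line outside $Q\cup-Q$. That line misses $A_t$, so all of $A_t$ is on the same side of it as $q$. Thus $\gamma_s$ meets the interiors of both $D_t$ and $D_{-t}$. It therefore crosses $\gamma_t$ in exactly two points, and the $D_s$ form an arrangement. Its two quadrilaterals are $Q$ and $-Q$.

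*Orientation.* Take interior points $p\in A_s$ and $q\in A_t$. The circle $p^*$ runs inside $M_s$ with $D_s$ on its left. It meets $D_t$ and $D_{-t}$ in chords, so it traverses $Q$ in a single arc. On that arc, at $p\vee q$, it leaves the positive side of $q^*$, which contains $D_t$. So the arc runs from $\gamma_t$ to $\gamma_{-t}$. The side of $Q$ on $\gamma_s$ is parallel to this arc and also has $D_s$ on its left, so it runs the same way. Hence $\gamma_s$ leaves $D_t$ at a corner of $Q$, that is, $Q=Q_{st}$. ∎
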